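# Intrinsic Rationalizability: What Can Be Played under Intrinsic Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A belief about opponents' play is intrinsically correlated if all of its correlation is carried by the opponents' hierarchies of beliefs. Brandenburger & Friedenberg (2008) left open which actions are consistent with this requirement under rationality and common belief in rationality. We answer the question for every finite game. We summarize hierarchies by finitely many sets of actions, akin to the coarse beliefs of Guarino & Ziegler (2022). This yields a finite procedure, Intrinsic Rationalizability, that selects exactly the actions in question. We also show that: (*i*) one type structure, with at most $2|A_i|^2$ types for a player with $|A_i|$ actions, supports all of them; (*ii*) the procedure can select actions outside all three previously known lower bounds; (*iii*) in three-player games, deciding whether an action is selected is complete for the existential theory of the reals.

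## 1. Introduction

### 1.1 Motivation & Results

A belief about several opponents displays *intrinsic correlation*, in the sense of Brandenburger & Friedenberg (2008), if its correlation is explained by what those opponents believe about play, believe about each other's beliefs, and so on. Ann may regard the choices of Bob and Carol as correlated because she thinks that they reason alike. Once she is told their hierarchies of beliefs, however, she must regard the two choices as independent. Signals from outside the game, as in Aumann (1974), are excluded.

The notion bears on a basic theorem of epistemic game theory: rationality and common belief in rationality (RCBR) is characterized by correlated rationalizability, that is, by iterated strict dominance (Brandenburger & Dekel, 1987; Tan & Werlang, 1988). With three or more players, this theorem needs correlated beliefs about opponents who choose separately. Intrinsic correlation explains such beliefs without adding anything to the game. Brandenburger and Friedenberg showed that it supports every independently rationalizable action, but not every correlated rationalizable one. They left the exact characterization open, and the survey of Dekel & Siniscalchi (2015) also records the question as open.

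The difficulty is a circularity. Hierarchies are the only correlating devices, so the beliefs available to Ann depend on how many different hierarchies justify Bob's and Carol's actions. Those numbers depend in turn on the beliefs available to Bob and Carol.

We describe our way around it in the language of Guarino & Ziegler (2022). They represent beliefs by *sets* of actions, arrange these sets in possibility structures, and obtain elimination procedures from the associated belief operator. Our players are Bayesian, but a similar coarse description is useful to the analyst. As a correlating device, a hierarchy matters only through the set of actions it leaves possible. If an action is justified by many hierarchies, one of them can be reserved for it, and the set can be taken to be a singleton. The remaining hierarchies are few and can be listed. We thus obtain a finite possibility structure, whose belief operator helps to detect the next hierarchies that must be listed.

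The resulting procedure is *Intrinsic Rationalizability* (Definition 3.4). Its only input is the game, and it takes at most as many steps as there are actions. Theorem 1, our main result, shows that it characterizes RCBR under intrinsic correlation, and that one small finite type structure supports its entire output.

We then compare the procedure with familiar concepts. In the games of Proposition 2, a certain action survives exactly when one of its justifying beliefs has small nonnegative rank. Proposition 3 uses these games to separate the procedure from the known lower bounds. Proposition 4 shows that intrinsic correlation excludes nothing at any finite order of belief in rationality. Finally, Theorem 5 shows that membership is $\exists\mathbb R$-complete for three players. To our knowledge, the problem was not previously known to be decidable.

### 1.2 Related Literature

The closest work is that of Du (2008, 2012). He characterizes a stronger requirement, under which a player's pure action is determined by her hierarchy. His characterization imposes an injectivity condition on an iteratively identified set of actions whose hierarchies are pinned down. Our rigidity test descends from that iteration, and our use of mixing to generate distinct hierarchies also follows his approach. The conditions of Brandenburger and Friedenberg allow several actions to be played at one hierarchy. The permitted beliefs then form a nonconvex set, and an action can have exactly $r$ justifying hierarchies for any finite $r$. Our procedure has to handle both features.

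Peysakhovich (2011), as reported by Dekel & Siniscalchi (2015), shows that objective correlated equilibrium outcomes are consistent with intrinsic correlation. This result, Du's concept, and the independent rationalizability of Bernheim (1984) and Pearce (1984) are the three lower bounds mentioned above.

The possibility structures used by Guarino & Ziegler (2022) are those of Mariotti et al. (2005). The partition refinement in Definition 3.3 is a set-valued variant of probabilistic bisimulation (Larsen & Skou, 1991). Our leading example combines a device of Brandenburger & Friedenberg (2008), which forces several actions to share a hierarchy, with test actions like those of Hansen (2019) and Berthelsen & Hansen (2020).

### 1.3 Synopsis

Section 2 sets up the problem, and Section 3 defines the procedure and states the characterization. Section 4 compares it with the earlier bounds, and Section 5 with iterated dominance. Section 6 considers variants of the assumptions. The proofs are in Appendix A.

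## 2. Primitive Objects

Fix a finite game $\Gamma:=\langle I,(A_i,u_i)_{i\in I}\rangle$ with $|I|\ge2$. For $\mu\in\Delta(A_{-i})$, let $\rho_i(\mu)$ be the set of actions that maximize $i$'s expected payoff. For a measure on a product $A_{-i}\times X$, we apply $\rho_i$ to its marginal on $A_{-i}$. We omit player subscripts on maps when the argument identifies the player.

**Definition 2.1 (Type Structure).** A *type structure* $\mathfrak T:=(T_i,\beta_i)_{i\in I}$ consists of standard Borel spaces $T_i$ and Borel maps $\beta_i:T_i\to\Delta(A_{-i}\times T_{-i})$. We allow the structure with no types.

Let $H_i^0$ be a singleton and let $H_i^{k+1}:=\Delta(A_{-i}\times H_{-i}^k)$. The map $h^0$ is constant, and $h^{k+1}(t_i)\in H_i^{k+1}$ is the law of $(a_{-i},h^k(t_{-i}))$ under $\beta(t_i)$. The *hierarchy* of $t_i$ is $h(t_i):=(h^k(t_i))_{k\ge0}$, an element of $H_i:=\prod_kH_i^k$.

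**Remark 2.1.** Two types of player $i$, possibly from different structures, have the same hierarchy if and only if they induce the same law of $(a_{-i},h(t_{-i}))$.

Write $h_j$ for the random variable $h(t_j)$.

**Definition 2.2 (Intrinsic Type).** A type $t_i$ is *intrinsic* if $\beta(t_i)$ satisfies the two conditions of Brandenburger & Friedenberg (2008):

- *Conditional Independence:* the actions $(a_j)_{j\ne i}$ are independent given $h_{-i}$;
- *Sufficiency:* for each $j\ne i$, the conditional law of $a_j$ given $h_{-i}$ equals its conditional law given $h_j$.

Equivalently, there are Borel maps $\sigma_j:H_j\to\Delta(A_j)$, which may depend on $t_i$, such that almost surely

$$\beta(t_i)[a_{-i}\mid h_{-i}]=\prod_{j\ne i}\sigma_j(a_j\mid h_j).\tag{2.1}$$

By Remark 2.1, whether a type is intrinsic depends only on its hierarchy.

Put $\mathsf R_i^0:=A_i\times T_i$ and

$$\mathsf R_i^{m+1}:=\{(a_i,t_i): a_i\in\rho(\beta(t_i)),\ \beta(t_i)(\mathsf R^m_{-i})=1\}.$$

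These sets are Borel and decreasing. The pairs in $\mathsf R_i^1$ are called *rational*. We let $\mathsf{RCBR}_i:=\bigcap_m\mathsf R_i^m$ and $\mathsf{RCBR}:=\prod_i\mathsf{RCBR}_i$. The open problem is to determine the union of $\operatorname{proj}_A\mathsf{RCBR}$ over all structures whose types are intrinsic.

Call a structure *rational* if every type of every player $i$ assigns probability one to $\mathsf R^1_{-i}$. A *model* is a rational structure whose types are all intrinsic.

**Remark 2.2.** (i) In a rational structure, $\mathsf{RCBR}_i=\mathsf R_i^1$. (ii) Every structure has a rational substructure $(T_i^\circ)_{i\in I}$, whose types keep their hierarchies, such that $\mathsf{RCBR}_i=\mathsf R_i^1\cap(A_i\times T_i^\circ)$. (iii) Every game has a nonempty model.

**Example 1 (Leading Example).** Fix integers $r,n\ge1$ and finitely many $n\times n$ matrices $B_k$. The players are Ann, Bob, and Carol. Every payoff not specified in the table is $-1$.

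| Action | Available to | Payoff |
|---|---|---|
| $o$ | everyone | always $0$ |
| $z_1,\dots,z_r$ | everyone | $0$ if both opponents play $z_1$ |
| $w_1,\dots,w_n$ | Bob, Carol | $0$ if both opponents play the same $z_s$ |
| $\star$ | Ann | $0$ if both opponents play $w$-actions |
| $\tau_k^+,\tau_k^-$ | Ann | $\pm B_k(l,l')$ against $(w_l,w_{l'})$ |

Comparison with $o$ gives the best replies we need:

- A $z$-action is optimal exactly under certainty of $(z_1,z_1)$.
- A $w$-action is optimal exactly under beliefs carried by $\{(z_s,z_s):s\le r\}$.
- The action $\star$ is optimal exactly when Ann's belief is a probability matrix $M$ on pairs of $w$-actions such that $\langle B_k,M\rangle:=\sum_{l,l'}B_k(l,l')M(l,l')=0$ for all $k$.

Hence $\star$ is correlated rationalizable whenever such an $M$ exists. ⋄

## 3. Capturing Intrinsic Correlation

### 3.1 Labels and Coarse Beliefs

A *stage* specifies, for each player $i$:

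- a set $F_i\subseteq A_i$ of *free* actions;
- a finite set $P_i$ of *anchors*, with a distribution $\gamma(p)\in\Delta(A_{-i}\times P_{-i})$ for each $p\in P_i$.

The set of *labels* is the disjoint union $L_i:=P_i\sqcup\{[a]:a\in F_i\}$, and labels of the form $[a]$ are called free. Each label carries a coarse belief about the play of its owner:

$$\kappa(p):=\rho(\gamma(p)),\qquad \kappa([a]):=\{a\}.$$

An anchor stands for one hierarchy that has already been identified. The label $[a]$ stands for all the other hierarchies that justify $a$.

**Definition 3.1 (Factored Conjecture).** A distribution $c\in\Delta(A_{-i}\times L_{-i})$ is *factored* if

$$c(a_{-i},\ell_{-i})=\nu(\ell_{-i})\prod_{j\ne i}s_j(a_j\mid\ell_j)\tag{3.1}$$

for some $\nu\in\Delta(L_{-i})$ and some $s_j(\cdot\mid\ell_j)\in\Delta(\kappa(\ell_j))$. We use the same term for any finite sets equipped with a map $\kappa$.

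The *conjectures* of a label of player $i$ are

$$C(p):=\{\gamma(p)\},\qquad C([a]):=\{c\text{ factored}:a\in\rho(c)\}\setminus\gamma(P_i).$$

Forgetting probabilities gives the possibility function

$$\pi(x):=\bigcup_{c\in C(x)}\operatorname{supp}c\ \subseteq A_{-i}\times L_{-i}.$$

Apart from allowing empty values, $(L_i,\pi)_{i\in I}$ is a finite possibility structure. Given sets $E_j\subseteq L_j$, we say that $x\in L_i$ *believes* $E$ if $\pi(x)\subseteq A_{-i}\times E_{-i}$.

### 3.2 Scarcity and Rigidity

Treating an action as free presumes that it has enough justifying hierarchies. The presumption can fail in two ways.

**Definition 3.2 (Scarce Label).** A free label $x\in L_i$ is *scarce* if it believes $P$ and $|C(x)|<2|A_i|$.

In particular, a free label without conjectures is scarce. The second failure occurs when several labels pin down each other's hierarchies.

**Definition 3.3 (Rigid Label).** Suppose that no label is scarce. Define sets $D_i^k\subseteq L_i$ and equivalence relations $\sim_k$ on them as follows.

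- $D_i^0:=L_i$, and all labels of a player are $\sim_0$-equivalent.
- $x\in D_i^{k+1}$ if $x$ believes $D^k$ and all members of $C(x)$ induce the same distribution on $A_{-i}\times\prod_{j\ne i}(D_j^k/{\sim_k})$. Two labels in $D_i^{k+1}$ are $\sim_{k+1}$-equivalent if their distributions coincide.

By induction, both the sets and the relations decrease in $k$, so they stabilize at some $(D,\sim)$. The labels in $D$ are *rigid*.

Every anchor is rigid, and every rigid label believes $D$. Put $Q_i:=D_i/{\sim}$. All conjectures of the labels in a class $q\in Q_i$ induce the same distribution $\bar\gamma(q)\in\Delta(A_{-i}\times Q_{-i})$. We set $\kappa(q):=\rho(\bar\gamma(q))$.

### 3.3 The Procedure

**Definition 3.4 (Intrinsic Rationalizability).** Start with $F_i:=A_i$ and $P_i:=\emptyset$ for all $i$. Apply the following rules for as long as possible.

- *(Scarcity Rule)* If some label is scarce, pick one, say $[a]\in L_i$. For each $c\in C([a])$, add to $P_i$ a new anchor with distribution $c$. Remove $a$ from $F_i$.
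- *(Rigidity Rule)* If no label is scarce but some free label is rigid, form $(Q,\bar\gamma)$. Delete each class $q$ for which $\bar\gamma(q)$ is not factored. Then repeatedly delete the classes that give positive probability to a deleted class. The surviving classes, with $\bar\gamma$, replace the anchors. For every $i$, remove from $F_i$ all actions with rigid labels.

When neither rule applies, put

$$\mathbf{IR}_i:=F_i\cup\bigcup_{p\in P_i}\kappa(p),\qquad \mathbf{IR}:=\prod_{i\in I}\mathbf{IR}_i.$$

Each application removes a free action, so there are at most $\sum_i|A_i|$ applications. Before the first use of the Rigidity Rule, the procedure is the usual elimination of never-best replies. Afterwards, an action that ceases to be free may still survive through an anchor.

**Example 1 (Continued).** Let $r\ge2$, and let the matrices $B_k$ force $M$ to be uniform on the diagonal. At first no label is scarce. The labels $[z_1],\dots,[z_r]$ of a player are rigid and equivalent, and no other label is rigid. The Rigidity Rule merges them into one anchor per player.

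A conjecture of $[w_1]$ is now carried by a single pair of anchors, so its marginal on actions is a product. A product carried by the diagonal is a point mass. There are $r$ such conjectures, one of which already belongs to an anchor. The Scarcity Rule adds the other $r-1$ as anchors and then removes the remaining $w$-labels.

Bob and Carol now have $r$ anchors each. Ann can correlate $n$ actions perfectly through them only if $n\le r$. If $n>r$, then $C([\star])$ is empty and $\star$ is eliminated. ⋄

**Theorem 1 (Foundation of Intrinsic Rationalizability).** *Fix a finite game and any run of the procedure.*

*i) In every type structure whose types are all intrinsic,*
$$\operatorname{proj}_A\mathsf{RCBR}\subseteq\mathbf{IR}.$$

*ii) There is a type structure whose types are all intrinsic, with $1\le|T_i|\le2|A_i|^2$ for every $i$, in which*
$$\operatorname{proj}_A\mathsf{RCBR}=\mathbf{IR}.$$

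In particular, $\mathbf{IR}$ is nonempty and does not depend on the order in which scarce labels are picked.

Part (i) holds because, at every stage, any hierarchy in a model that justifies a non-free action belongs to an anchor. For part (ii), we must show that the hierarchies presumed to exist at the last stage do exist. A free label that is not rigid leaves $D^k$ at some finite $k$. Induction on this $k$ gives two different hierarchies for each free action. Mixing between them with suitable weights then separates the hierarchies of different actions.

## 4. Relation to the Earlier Bounds

The *nonnegative rank* of a probability matrix is the least number of product distributions of which it is a convex combination (see Cohen & Rothblum, 1993). The next result shows that the counting of hierarchies in the procedure has behavioral content.

**Proposition 2.** *In Example 1, $\star$ is intrinsically rationalizable if and only if some probability matrix $M$ of nonnegative rank at most $r$ satisfies $\langle B_k,M\rangle=0$ for all $k$.*

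Thus, as $r$ goes from $1$ to $n$, Ann's available beliefs about $w$-actions pass through every nonnegative rank, from independence to unrestricted correlation. An intermediate rank gives an action that none of the earlier sufficient conditions covers.

**Proposition 3.** *There is a three-player game with an intrinsically rationalizable action that*

*i) is not independently rationalizable,*

*ii) has probability zero in every objective correlated equilibrium, and*

*iii) is not played under RCBR in any structure in which every type regards each opponent's action as a function of that opponent's hierarchy.*

## 5. Relation to Iterated Dominance

Let $\mathbf{CR}_i^0:=A_i$ and $\mathbf{CR}_i^{m+1}:=\bigcup_{\mu\in\Delta(\mathbf{CR}^m_{-i})}\rho_i(\mu)$ be the rounds of correlated rationalizability. Guarino & Ziegler (2022) match each round of their procedures with one order of belief, and then pass to common belief by compactness. The steps of Definition 3.4 cannot be matched with orders of belief in this way.

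**Proposition 4.** *For every $m$, there is a structure whose types are all intrinsic and in which $\operatorname{proj}_{A_i}\mathsf R_i^m=\mathbf{CR}_i^m$ for all $i$.*

The restriction therefore appears only in the limit. The reason is that distinct hierarchies can converge to the same hierarchy, so that a limit of intrinsic beliefs need not be intrinsic.

One may still ask whether some other dominance test produces $\mathbf{IR}$. Recall that $\exists\mathbb R$ is the class of problems that reduce in polynomial time to deciding existential sentences over the ordered field of reals. It contains NP.

**Theorem 5.** *Given a three-player game with rational payoffs and an action $a\in A_i$, deciding whether $a\in\mathbf{IR}_i$ is $\exists\mathbb R$-complete.*

Iterated strict dominance can be computed in polynomial time by linear programming. Unless $\mathrm P=\exists\mathbb R$, no polynomial-time elimination procedure characterizes intrinsic correlation.

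## 6. Discussion

### 6.1 Intrinsic Beliefs at the True State Only

Theorem 1 requires all types to be intrinsic. Requiring this only on a belief-closed Borel set containing the true types gives the same predictions, since such a set is itself a structure. A weaker assumption is that a player's actual type is intrinsic, while the types she considers possible need not be. Our argument settles this version too.

Call $c\in\Delta(A_{-i}\times L_{-i})$ *compatible* if $a_j\in\kappa(\ell_j)$ for all $j\ne i$ on its support. The *relaxed procedure* is obtained by replacing "factored" with "compatible" in the definition of $C$ and in Definition 3.4.

**Proposition 6.** *The following are equivalent for $a\in A_i$.*

*i) In some structure, $(a,t_i)\in\mathsf{RCBR}_i$ for an intrinsic type $t_i$.*

*ii) $a\in\rho(c)$ for some factored $c$ on the final labels of the relaxed procedure.*

### 6.2 Optimists and Pessimists

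The proof of Theorem 1 uses only two properties of $\rho_i$: its values are nonempty, and each set $\{\mu:a\in\rho_i(\mu)\}$ is Borel. The theorem therefore holds for any decision criterion with these properties. In particular, it covers ordinal games in which each player applies the $\max\max$ or the $\max\min$ criterion to $\operatorname{supp}\mu$.

### 6.3 Scope

Part (i) of Theorem 1 covers all standard Borel structures, and part (ii) uses a finite one. The characterization is thus unchanged if type spaces must be Polish or compact, or belief maps continuous. We do not claim that the bound $2|A_i|^2$ is tight. As Brandenburger & Friedenberg (2008) observed, the gap between their concept and correlated rationalizability relies on indifferences and vanishes in generic games. Theorem 1 makes no genericity assumption.

## Appendix A. Proofs

### A.1 Proofs of Section 2

**Proof of Remark 2.1.** Each $h^{k+1}(t_i)$ is a marginal of the law in question, which gives one direction. For the other, define $f_i^k:H_i^{k+1}\to H_i^k$ by letting $f_i^0$ be constant and letting $f_i^{k+1}$ take image measures under $\mathrm{id}\times f_{-i}^k$. By induction, $h^k=f^k\circ h^{k+1}$ in every structure. Hence $h^{k+1}(t_i)$ determines the law of $(a_{-i},h^0(t_{-i}),\dots,h^k(t_{-i}))$. These laws determine the law on the countable product. ∎

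**Proof of Remark 2.2.** Part (i) follows by induction on $m$.

For (ii), let $T_i^\circ$ be the Borel set of types that assign probability one to every $\mathsf R^m_{-i}$. Then $\mathsf{RCBR}_i=\mathsf R_i^1\cap(A_i\times T_i^\circ)$. Each type in $T_i^\circ$ assigns probability one to $\mathsf{RCBR}_{-i}$, so restricting the belief maps gives a rational structure with the same hierarchies.

For (iii), repeatedly delete the actions that are not best replies to a point mass on a surviving profile. The process ends with nonempty sets, the point rationalizable actions. For each surviving $a_i$, choose a surviving $a_{-i}$ that justifies it. Let a type $t^{a_i}$ be certain of $(a_j,t^{a_j})_{j\ne i}$. This structure is rational, and point masses satisfy (2.1). ∎

### A.2 Proofs of Section 3

Call a structure *nonredundant* if different types of a player have different hierarchies. Comparing (2.1) with (3.1) gives the following.

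**Remark A.1.** In a finite, rational, nonredundant structure, put $\kappa(t):=\rho(\beta(t))$. Then a type is intrinsic if and only if its belief is factored.

We view $(P,\gamma)$ as a type structure. A type of any structure is *anchored* if it has the hierarchy of an anchor. A stage is *sound* if:

- **(S1)** $(P,\gamma)$ is a nonredundant model;
- **(S2)** in every model, every unanchored type $t_i$ satisfies $\rho(\beta(t_i))\subseteq F_i$.

Fix a sound stage and a model. For a rational pair $(a_j,t_j)$, let $\lambda(a_j,t_j)$ be the anchor with hierarchy $h(t_j)$ if there is one, and $[a_j]$ otherwise. By soundness, this is a well-defined label. For $t\in T_i$, let $c_t$ be the law of $(a_j,\lambda(a_j,t_j))_{j\ne i}$ under $\beta(t)$.

**Lemma 1.** *The distribution $c_t$ is factored. If $t$ is unanchored and $a\in\rho(\beta(t))$, then $c_t\in C([a])$.*

**Proof.** Take $\sigma_j$ as in (2.1), and define $s_j$ as follows.

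- If $h_j=h(p)$ has positive probability, put $s_j(\cdot\mid p):=\sigma_j(\cdot\mid h(p))$. This is carried by $\kappa(p)$, because $t$ is certain of rationality.
- For any other anchor $p$, choose $s_j(\cdot\mid p)\in\Delta(\kappa(p))$ arbitrarily.
- Let $s_j(\cdot\mid[b])$ be the point mass at $b$.

Put

$$v_j(p\mid h_j):=\mathbf 1\{h_j=h(p)\},\qquad v_j([b]\mid h_j):=\mathbf 1\{h_j\notin h(P_j)\}\,\sigma_j(b\mid h_j).$$

The label of $j$ is a function of $(a_j,h_j)$. So, given $h_{-i}$, the action-label pairs are independent, and almost surely $(a_j,\ell_j)$ has probability $v_j(\ell_j\mid h_j)s_j(a_j\mid\ell_j)$. Integration gives (3.1), with $\nu(\ell_{-i})=\mathbb E\big[\prod_{j\ne i}v_j(\ell_j\mid h_j)\big]$.

The measures $c_t$ and $\beta(t)$ have the same marginal on actions, so $a\in\rho(c_t)$. If $c_t=\gamma(p)$ for an anchor $p$, then $t$ and $p$ induce the same law of $(a_{-i},h_{-i})$. By Remark 2.1, $t$ is then anchored. ∎

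Write $\bar x\in Q$ for the class of a rigid label $x$.

**Lemma 2.** *At a sound stage with no scarce label, $(Q,\bar\gamma)$ is a rational, nonredundant structure, and $h(\bar p)=h(p)$ for every anchor $p$.*

**Proof.** For $x\in D_i$ and any $c\in C(x)$,

$$h^{k+1}(\bar x)\text{ is the law of }(a_{-i},h^k(\bar\ell_{-i}))\text{ under }c.\tag{A.1}$$

Induction on $k$ gives $h^k(\bar p)=h^k(p)$.

We next show that, for $x,y\in D_i$, we have $h^k(\bar x)=h^k(\bar y)$ if and only if $x\sim_ky$. This is trivial for $k=0$. If it holds for $k$, then two laws in (A.1) agree exactly when the distributions of actions and $\sim_k$-classes agree. That is the definition of $\sim_{k+1}$. Hence $Q$ is nonredundant.

Finally, let $(a_j,\ell_j)$ have positive probability under a conjecture of a rigid label. That conjecture is factored; for anchors, this follows from (S1) and Remark A.1. So $a_j\in\kappa(\ell_j)\subseteq\rho(c')$ for every $c'\in C(\ell_j)$. Since $c'$ and $\bar\gamma(\bar\ell_j)$ have the same marginal on actions, the pair $(a_j,\bar\ell_j)$ is rational. ∎

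**Lemma 3.** *Every stage reached by the procedure is sound.*

**Proof.** The initial stage is sound. We show that each rule preserves soundness. The labels, the map $\lambda$, and the word "anchored" refer to the stage before the rule is applied.

*Scarcity Rule, applied to $[a]$.* The new anchors have factored beliefs carried by the old anchors, so the enlarged structure is rational. These beliefs differ from each other and from those of the old anchors. Since the old structure is nonredundant, Remark 2.1 shows that the enlarged one is too. Remark A.1 now gives (S1).

For (S2), only an unanchored type $t$ with $a\in\rho(\beta(t))$ needs attention. By Lemma 1, $c_t\in C([a])$. So $c_t$ is carried by old anchors and is the belief of a new anchor. By Remark 2.1, $t$ has that anchor's hierarchy.

*Rigidity Rule.* The surviving classes form a substructure of $Q$ with factored beliefs. Lemma 2 and Remark A.1 give (S1).

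For (S2), fix a model. We claim that, for every rational pair $(a,t)$,

$$x:=\lambda(a,t)\in D\quad\Longrightarrow\quad h(t)=h(\bar x).\tag{A.2}$$

For anchored $t$, this follows from Lemma 2. For unanchored types, we prove $h^k(t)=h^k(\bar x)$ by induction on $k$, for all pairs at once. The case $k=0$ is trivial. Lemma 1 gives $c_t\in C(x)$, and $x$ believes $D$. So $t$ is certain of pairs with rigid labels. By the induction hypothesis, $h^{k+1}(t)$ is the law of $(a_{-i},h^k(\bar\ell_{-i}))$ under $c_t$. By (A.1), this law is $h^{k+1}(\bar x)$.

Let $Q'$ consist of the classes whose hierarchy occurs in the model. Each of them is intrinsic, so it has a factored belief by Remark A.1. Suppose that $q\in Q'$ gives positive probability to $q'$. By Remark 2.1, a type of the model with hierarchy $h(q)$ gives positive probability to the hierarchy $h(q')$. Hence $q'\in Q'$. It follows that no class in $Q'$ is ever deleted.

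Now suppose that a type $t$ has a best reply $a$ that is not free after the rule. If $t$ is anchored, then $\lambda(a,t)$ is an anchor and so is rigid. Otherwise $a$ was free before the rule, by (S2), so $\lambda(a,t)=[a]$ is rigid. In both cases, (A.2) shows that $t$ has the hierarchy of a class in $Q'$, which is a new anchor. ∎

**Proof of Theorem 1(i).** By Remark 2.2(ii), it suffices to consider a type $t_i$ of a model. Apply Lemma 3 to the last stage. Either $\rho(\beta(t_i))\subseteq F_i$, or $t_i$ has the hierarchy of an anchor $p$, in which case $\rho(\beta(t_i))=\kappa(p)$. ∎

**Proof of Theorem 1(ii).** Consider the last stage, at which no free label is scarce or rigid. Each $L_i$ is nonempty, by part (i) and Remark 2.2(iii). Call a conjecture *closed* if it is carried by $A_{-i}\times P_{-i}$, and *open* otherwise. For a free label $x$, let $d(x)\ge1$ be the least $k$ with $x\notin D^k$.

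*Step 1: Choice of conjectures.* For each free $x\in L_i$, we choose $c_x^0,c_x^1\in C(x)$. For each chosen conjecture that is open, we also choose a *split label*. This is a free label of some opponent that has positive probability under that conjecture. Write $d=d(x)$.

- *Case A: $x$ does not believe $D^{d-1}$.* Some $c\in C(x)$ gives positive probability to a label $y\notin D^{d-1}$. This label is free, and $d(y)<d$. Put $c_x^0=c_x^1:=c$, with split label $y$ for both.
- *Case B: $x$ believes $D^{d-1}$ and has an open conjecture.* Let $c_x^0$ be open. Since $x\notin D^d$, some $c_x^1\in C(x)$ induces a different distribution of actions and $\sim_{d-1}$-classes. Choose the split labels arbitrarily.
- *Case C: all conjectures of $x$ are closed.* Since $x$ is not scarce, $|C(x)|\ge2|A_i|$. Treat these labels last, one at a time. Choose $c_x^0\ne c_x^1$, both different from the at most $2|A_i|-2$ conjectures already chosen for player $i$.

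Note that $c_x^0$ is closed only in Case C, and that it then differs from every other conjecture chosen for the same player.

*Step 2: The structure.* Let

$$T_i:=P_i\sqcup\{x^0,x^1:x\in L_i\text{ free}\}.$$

We say that $x^0$ and $x^1$ *represent* $x$, and that an anchor represents itself. Call the type $x^e$ open if $c_x^e$ is open. Give each open type $t$ a parameter $\theta_t\in(0,1)$.

Anchors keep their beliefs, and hence their hierarchies. To define $\beta(x^e)$, draw $(a_{-i},\ell_{-i})$ from $c_x^e$. Keep the actions and the anchors. Replace each free label $y$ by $y^0$, with one exception. If $y$ is the split label, replace it by $y^1$ with probability $\theta_{x^e}$ and by $y^0$ otherwise, independently of the draw.

Every action in $\kappa(\ell)$ is a best reply for every representative of $\ell$. So the structure is rational. By Remark 2.2(i), $\mathbf{IR}\subseteq\operatorname{proj}_A\mathsf{RCBR}$.

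An action of player $i$ accounts for fewer than $2|A_i|$ new anchors if it is removed by the Scarcity Rule, and for at most one if it is removed by the Rigidity Rule. If it stays free, it accounts for two types. Thus $|T_i|\le2|A_i|^2$.

It remains to choose $\theta$ so that all types are intrinsic. Part (i) then gives the reverse inclusion.

*Step 3: For every $\theta$ and $k$, all representatives of a label $x\in D^k$ have the same value of $h^k$, say $g^k(x)$. Moreover, $g^k(x)=g^k(y)$ if and only if $x\sim_ky$.*

This is trivial for $k=0$. Assume it for $k$, and let $x\in D^{k+1}$. Since $x$ believes $D^k$, the value of $h^{k+1}$ at a representative of $x$ is the law of $(a_{-i},g^k(\ell_{-i}))$ under a member of $C(x)$. This law determines, and is determined by, the distribution of actions and $\sim_k$-classes. Definition 3.3 gives the claim for $k+1$.

*Step 4: If the parameters are pairwise different, then $h(x^0)\ne h(x^1)$ for every free $x$.*

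We use induction on $d=d(x)$.

In Case C, the two types have different beliefs about actions and anchors. The claim follows from (S1) and Remark 2.1.

In Case B, $h^d(x^e)$ is the law of $(a_{-i},g^{d-1}(\ell_{-i}))$ under $c_x^e$. By Step 3 and the choice of $c_x^1$, the two laws differ.

In Case A, let $y\in L_j$ be the split label. By induction, $h(y^0)\ne h(y^1)$. So $x^e$ assigns the event $h_j=h(y^1)$ probability

$$\alpha+\theta_{x^e}\,c[\ell_j=y],$$

where $\alpha$ does not depend on $e$ and $c[\ell_j=y]>0$. The two probabilities differ, and Remark 2.1 gives the claim.

*Step 5: The parameters can be chosen so that no open type shares its hierarchy with another type.*

Let $t\in T_i$ be open, with split label $y\in L_j$. Let $t'\in T_i\setminus\{t\}$, and let $S\subseteq T_j$ contain $y^1$ but not $y^0$. The equation

$$\beta(t)[t_j\in S]=\beta(t')[t_j\in S]$$

is affine in $\theta$. The coefficient of $\theta_t$ is positive on the left and zero on the right, so the equation defines a proper hyperplane. There are finitely many triples $(t,t',S)$. Fix $\theta$, with pairwise different coordinates, outside all these hyperplanes.

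Given $t$ and $t'$, take $S:=\{t_j:h(t_j)=h(y^1)\}$. By Step 4, $S$ does not contain $y^0$. So $t$ and $t'$ assign different probabilities to the event $h_j=h(y^1)$, and $h(t)\ne h(t')$.

*Step 6: If two different types of a player share a hierarchy, then both have the form $x^1$.*

By Step 5, neither type is open, so both beliefs are carried by anchors. By (S1) and Remark 2.1, the two beliefs are equal. Different anchors have different beliefs, and the definition of $C([a])$ excludes the beliefs of anchors. So neither type is an anchor. By the last sentence of Step 1, neither has the form $x^0$.

*Step 7: All types are intrinsic.*

Anchors are intrinsic by (S1). Any other type $t$ gives positive probability to at most one type of the form $y^1$. By Step 6, on the support of $\beta(t)$, each opponent's hierarchy therefore determines that opponent's type. By (3.1) and Step 2, the actions are independent given the opponents' types. The action of $j$ then has law $s_j(\cdot\mid\ell_j)$, where $\ell_j$ is the label that $j$'s type represents. This is (2.1). ∎

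### A.3 Proofs of Section 4

**Proof of Proposition 2.** By Theorem 1 and Remark 2.2, $\star$ is intrinsically rationalizable if and only if it is a best reply for some type of some model.

Fix a model. A type for which a $z$-action is optimal is certain that both opponents play $z_1$ and that $z_1$ is optimal for them. By induction on $k$, all such types of a given player have the same $h^k$. So they have the same hierarchy.

A type of Bob for which a $w$-action is optimal is certain that both opponents play $z$-actions rationally. It is therefore certain of their hierarchies. By (2.1), its belief about actions is a product. Being carried by the diagonal, this belief is the point mass at some $(z_s,z_s)$. By Remark 2.1, these types of Bob have at most $r$ hierarchies.

A type of Ann for which $\star$ is optimal is certain that Bob has one of these hierarchies. By (2.1), Bob's and Carol's actions are independent given Bob's hierarchy alone. Hence Ann's matrix $M$ is a convex combination of at most $r$ products.

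Conversely, let $M=\sum_{s=1}^r\alpha_s\,\xi_s\otimes\zeta_s$ be a convex combination of products that satisfies the equations. Give every player types $t^1,\dots,t^r$, where $t^s$ is certain that both opponents play $z_s$ and have type $t^1$. These types are intrinsic and have different first-order beliefs. Every $z$-action is optimal for $t^1$, and every $w$-action is optimal for each $t^s$ of Bob and Carol.

Give Ann one more type. It believes that, with probability $\alpha_s$, both opponents have type $t^s$ and play independently according to $\xi_s$ and $\zeta_s$. The result is a model, and $\star$ is optimal for the added type. ∎

**Proof of Proposition 3.** In Example 1, take $r=2$, $n=3$, and

$$M^*:=\frac18\begin{pmatrix}4&0&0\\0&1&1\\0&1&1\end{pmatrix}.$$

For each pair $(l,l')$, use the matrix whose $(m,m')$ entry is $\mathbf 1\{(m,m')=(l,l')\}-M^*(l,l')$. Then $M^*$ is the only belief that justifies $\star$. It is a mixture of two products, so $\star$ is intrinsically rationalizable by Proposition 2.

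Since $M^*$ is not a product, (i) holds.

Suppose that a correlated equilibrium gives $\star$ positive probability. Then it gives $(\star,w_1,w_1)$ positive probability. When recommended $w_1$, Bob has a negative expected payoff and prefers $o$. This contradiction proves (ii).

In a structure as in (iii), every type satisfies (2.1) with degenerate $\sigma_j$. Pass to the model given by Remark 2.2(ii). By the preceding proof, a type of Ann that justifies $\star$ is certain that Bob has one of two hierarchies. It therefore gives positive probability to at most two actions of Bob. But $M^*$ has three nonzero rows. ∎

### A.4 Proofs of Section 5

**Proof of Proposition 4.** The inclusion $\operatorname{proj}_{A_i}\mathsf R_i^m\subseteq\mathbf{CR}_i^m$ holds in every structure, by induction. If every player has one action, the converse is trivial. Otherwise, we construct inductively a countable structure with intrinsic types and the following property: for every $i$ and every $a\in\mathbf{CR}_i^m$, the types $t$ with $(a,t)\in\mathsf R_i^m$ have infinitely many hierarchies.

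For $m=0$, begin with one type per player, with point beliefs. Let $j$ have at least two actions. For each $i\ne j$, add a countable infinity of types that are certain of the original types and have different product beliefs about actions. Then add a countable infinity of types of $j$, with point beliefs on different profiles of the new types.

For the inductive step, let $a\in\rho_i(\mu)$ with $\mu\in\Delta(\mathbf{CR}^m_{-i})$. For each $j\ne i$ and $b\in\mathbf{CR}_j^m$, choose a type $t_j^b$ with $(b,t_j^b)\in\mathsf R_j^m$, so that different actions receive different hierarchies. Add a type $t$ whose belief is the law of $(a_j,t_j^{a_j})_{j\ne i}$ under $\mu$. It is intrinsic, and $(a,t)\in\mathsf R_i^{m+1}$. Varying $t_j^b$ for one action $b$ of positive probability yields a countable infinity of such types with different hierarchies. ∎

**Proof of Theorem 5.** *Hardness.* It is $\exists\mathbb R$-complete to decide whether a system of homogeneous bilinear equations $\xi^\top B_k\zeta=0$ with integer coefficients has a solution with $\xi$ and $\zeta$ in the standard simplex (Berthelsen & Hansen, 2020, Proposition 2, following Hansen, 2019). Build the game of Example 1 from these matrices, with $r=1$. It has polynomial size. By Proposition 2, $\star$ is intrinsically rationalizable exactly when the system has a solution.

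*Membership.* By Theorem 1 and Remark 2.2, $a\in\mathbf{IR}_i$ if and only if $a$ is a best reply for a type of a model with $|T_j|\le2|A_j|^2$ for all $j$. By adding copies of types, we may require equality. Put $N:=\sum_j|T_j|$.

Introduce real variables for the probabilities $\beta(t)(a_{-j},t_{-j})$. For $k\le N$ and types $t,t'$ of the same player, introduce variables $E^k(t,t')\in\{0,1\}$. For $t\in T_j$, write

$$m^k(t;a_{-j},t_{-j}):=\sum_{t'_{-j}}\beta(t)(a_{-j},t'_{-j})\prod_{l\ne j}E^k(t_l,t'_l).$$

Require that $E^0\equiv1$, and that $E^{k+1}(t,t')=1$ exactly when $m^k(t;\cdot)=m^k(t';\cdot)$. Then $E^k$ indicates equality of $h^k$. The corresponding partitions become finer with $k$, and they stay constant after the first repetition. So $E^N$ indicates equality of hierarchies.

Condition (2.1) for $t\in T_j$ now says that there are distributions $\sigma_l(\cdot\mid t_l)$, constant on $E^N$-classes, such that

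$$m^N(t;a_{-j},t_{-j})=\Big(\sum_{a'_{-j}}m^N(t;a'_{-j},t_{-j})\Big)\prod_{l\ne j}\sigma_l(a_l\mid t_l).$$

Rationality of the structure and optimality of $a$ for some type are Boolean combinations of linear inequalities. With three players, the resulting existential sentence has polynomial size. ∎

### A.5 Proofs of Section 6

**Proof of Proposition 6.** In Appendix A.2, replace "model" by "rational structure" and "factored" by "compatible". The distribution $c_t$ is compatible by the definition of $\lambda$. Every belief in a finite rational structure is compatible, which takes the place of Remark A.1. With these observations, the proofs of Lemmas 1–3 apply, and the Rigidity Rule deletes no class.

Steps 1–6 of the proof of Theorem 1(ii) use only compatibility of the conjectures. They give a finite rational structure in which the anchors and the types $x^0$ of each player have pairwise different hierarchies.

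Assume (i). By Remark 2.2(ii), $t_i$ belongs to a rational structure, so $c_{t_i}$ is defined on the final labels of the relaxed procedure. The factorization in Lemma 1 uses (2.1) only for the type under consideration. Hence $c_{t_i}$ is factored, and $a\in\rho(c_{t_i})$.

Assume (ii). To the finite structure above, add a type $t_i$ whose belief is $c$ with each free label $y$ replaced by $y^0$. The structure remains rational, so $(a,t_i)\in\mathsf{RCBR}_i$. On the support of this belief, each opponent's hierarchy and label determine each other. Thus (3.1) gives (2.1). ∎
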